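\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\calG{{\mathcal G}}
\def\calL{{\mathcal L}}
\def\calS{{\mathcal S}}
\def\calT{{\mathcal T}}
\def\vol{{\rm vol}}
\def\Cl{{\rm Cl}}
\def\Kahler{K\"ahler\ }
\def\CY{Calabi--Yau\ }

\begin{document}

\title[Calabi--Yau manifolds with smooth intersection form]{The topology of Calabi--Yau manifolds\\ with smooth intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the form $D\mapsto D^n$ on divisor classes determines a \CY variety of arbitrary dimension $n$ and arbitrary Picard number. Every \CY manifold is birational to a \CY variety with no non-movable divisors. We prove that such varieties are bounded up to flops once their form is given, provided that it defines a hypersurface with no real singular point. No Chern class needs to be specified. For \CY manifolds with $b_2\ge 3$ we also allow arbitrary non-movable divisors: if the form and the second Chern class are given, then boundedness up to flops can fail only if the \Kahler cones approach the locus where the form and its Hessian both vanish. The main step is a criterion for effectivity on an $n$-fold which involves only intersection numbers on a threefold section.
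\end{abstract}

\maketitle

\section*{Introduction}

The boundedness problem for \CY manifolds has two halves. One asks whether there are finitely many topological types, and the other whether each type supports finitely many families. For threefolds, Wilson asked whether the cubic form on $H^2$ and the linear form $c_2$ already suffice for the second half. He proved this in Picard number two, and when there are no rigid non-movable surfaces \cite{WilBd}. In Picard number three he obtained birational boundedness for a smooth cubic with irreducible Hessian, provided that $c_2$ is non-zero at the real inflexion points and no rigid non-movable surface has positive cube \cite{WilTop}. Recent preprints of Li \cite{Li1,Li2} answer the question for all threefolds. This leaves the following.

\vspace{2mm}
\noindent{\bf Motivating Question.} Let $n\ge 4$. Do the \CY $n$-folds with given forms $D\mapsto D^n$ and $D\mapsto c_2\cdot D^{n-2}$ on $H^2(X,\Z)$ lie in finitely many families, at least up to flops?
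\vspace{2mm}

In Picard number one the answer is yes by Matsusaka's theorem. There are also finiteness theorems for hyperk\"ahler manifolds \cite{Huy} and for varieties with suitable fibrations \cite{EFGMS}. In general the difficulty is that the \Kahler cone might be very thin and very close to the hypersurface $D^n=0$. The threefold arguments deal with this by crossing the walls of the cone, using a formula which shows that flops change the two forms monotonically. No such monotonicity is available in higher dimension, where a Mukai flop can leave the intersection form unchanged.

We work over $\C$, with $n\ge 3$. Call a normal projective $n$-fold $X$ \emph{admissible} if it is $\Q$-factorial and klt and $H^1(X,\O_X)=0$. A \emph{\CY variety} is an admissible variety with $K_X\equiv 0$. A \emph{\CY manifold} is a smooth one with $K_X\sim 0$ and $H^2(X,\O_X)=0$; its lattice $N^1(X)$ of numerical classes of Cartier divisors is $H^2(X,\Z)$ modulo torsion. Given a form $F$ of degree $n$ on $\Z^\rho$, we say that $X$ \emph{has form} $F$ if $N^1(X)$ has been identified with $\Z^\rho$ so that $D^n=F(D)$. A set of varieties is \emph{bounded up to flops} if each is isomorphic in codimension one to a member of a fixed bounded family.

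A $\Q$-divisor is \emph{mobile} if some multiple defines a non-empty linear system with no fixed component. A real class is \emph{movable} if it lies in the closed cone generated by the mobile classes. By a \emph{non-movable divisor} we mean a prime divisor whose class is not movable.

\begin{rem}\label{rem:model}
Every \CY variety is birational to one with no non-movable divisors. Indeed, if $E$ is non-movable and $A$ is a small ample class, then $E+A$ is big and not movable. The minimal model program for $E+A$, which exists by \cite{BCHM}, must therefore contract a divisor. The result is a \CY variety of smaller Picard number, and we repeat the process.
\end{rem}

A non-zero $\xi\in\R^\rho$ is \emph{singular} for $F$ if the linear form $\xi^{n-1}$ is zero. It is \emph{parabolic} if $F$ and its Hessian determinant both vanish at $\xi$. Singular points are parabolic.

\begin{thm}\label{thm:A}
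Let $F$ be a form of degree $n\ge 3$ on $\Z^\rho$ with no real singular point. The \CY varieties with form $F$ and with no non-movable divisors are bounded up to flops.

For an arbitrary form $F$, the same holds for those whose ample cone meets a given closed cone $\Sigma\subset\R^\rho$ containing no singular point.
\end{thm}

If $c_2$ is given as well, we can allow non-movable divisors of any kind.

\begin{thm}\label{thm:B}
Let $n\ge 3$ and $\rho\ge 3$, and let $F$ and $c$ be forms on $\Z^\rho$ of degrees $n$ and $n-2$. Let $\Sigma\subset\R^\rho$ be a closed cone containing no parabolic point of $F$. The \CY manifolds with form $F$ and with $c_2\cdot D^{n-2}=c(D)$, whose \Kahler cone meets $\Sigma$, are bounded up to flops.
\end{thm}

When $F$ defines a smooth hypersurface, the parabolic locus has codimension at least two in projective space. For $\rho=3$ it is the finite set of real inflexion points of a plane curve of degree $n$.

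\begin{cor}\label{cor:top}
{\rm (i)} Suppose that the intersection form on $H^2$ of a closed oriented $2n$-manifold with $b_2\ge 3$ has no real parabolic point. Then its \CY structures are bounded up to flops.

{\rm (ii)} For the \CY manifolds covered by either theorem, all the Hodge numbers are bounded in terms of the given data.
\end{cor}

Xu \cite{Xu} has announced bounds for all Betti numbers when $n\le 4$, so (ii) is of interest mainly for $n\ge 5$.

Theorem \ref{thm:A} follows, by a theorem of Birkar \cite{Bir}, from a statement in which the canonical class does not appear.

\begin{thm}\label{thm:C}
Let $F$ be a form of degree $n\ge 3$ on $\Z^\rho$, and $\Sigma$ a closed cone containing no singular point of $F$. There is a constant $v$ with the following property. Every admissible variety with form $F$ and no non-movable divisors, whose ample cone meets $\Sigma$, carries a big Cartier divisor of volume at most $v$.
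\end{thm}

These results do not answer the Motivating Question in full. We do not treat \Kahler cones which tend to a singular point. In the presence of non-movable divisors, we do not treat those which tend to a parabolic point, or the case $\rho=2$. Nor do we bound the number of deformation types among the flops of a given variety. For smooth threefolds we claim nothing beyond \cite{Li1,Li2}. The use of a limit of ample directions, and the distinction between smooth and singular limits, are also found in \cite{Li2}.

\section{Threefold sections and their divisors}

The proofs do not follow the divisor classes through flops. They have three parts.

\smallskip
(1) We cut $X$ down to a threefold $T$ using an ample class $A$. On $T$, Riemann--Roch and a vanishing theorem yield a mobile class $M$ of bounded size for which $A^{n-1}M$ is bounded away from zero, however small $A^n$ may be. This is done in Sections 1 and 3.

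(2) The sections of $M$ need not extend to $X$. However, $M$ can serve as a polarization in Bogomolov's instability theorem. In Section 2 we use it to approximate sections on a thickened surface in $X$ by rational sections on $X$ with poles of bounded degree.

(3) It follows that each of $\rho$ independent integral classes is a difference of effective classes of bounded degree. Rounding gives a big integral class, and the Hodge index theorem bounds its volume. This is done in Section 4.

\begin{notation}
Let $X$ be admissible. It is Cohen--Macaulay, its class group $\Cl(X)$ is finitely generated, and $\Cl(X)_\Q=N^1(X)_\Q$. Fix an ample $\Q$-divisor $A$ and a very ample multiple $L=\ell A$. Choose a countable algebraically closed field $k_0\subset\C$ over which $X$ and generators of $\Cl(X)$ are defined. The word \emph{generic} will mean generic over $k_0$, unless a larger field is named.

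A \emph{threefold section} $T$ is an intersection of $n-3$ generic members of $|L|$; thus $T=X$ if $n=3$. Any two threefold sections for the same $L$ are conjugate over $k_0$, so they have the same effective classes and the same mobile classes. By Bertini's theorem $T$ is klt. By the Lefschetz theorem of Ravindra and Srinivas \cite{RS}, restriction gives $\Cl(X)\cong\Cl(T)$. Effective, mobile and movable classes on $X$ restrict to classes of the same kind on $T$.

We divide all intersection numbers and volumes on $T$, and on its birational models, by $\ell^{n-3}$. Triple products normalized in this way are written in parentheses. For classes on $X$ this means
$$(D_1D_2D_3)=D_1\cdot D_2\cdot D_3\cdot A^{n-3}.$$
We put $q(x,y)=(Axy)$ and $q(x)=q(x,x)$, and we usually omit pullbacks from the notation. If $M$ is movable on $T$, then $q(M)\ge 0$, and $q(M,G)\ge 0$ for all effective $G$ on $T$.
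\end{notation}

Call a real quadratic form \emph{Lorentzian} if it has exactly one positive eigenvalue; we allow a kernel. By the Hodge index theorem, $q$ is Lorentzian and non-degenerate on $N^1(X)_\R$. On a smooth projective variety, the quadratic form defined by a product of nef and big classes is Lorentzian. Its \emph{positive cone} is the component of the set of vectors of positive square which contains the ample classes.

If $q$ is any Lorentzian form and $q(h)>0$, the Cauchy--Schwarz inequality on $h^\perp$ gives
\begin{equation}\label{eq:cs}
|q(x,y)|\le \|x\|_h\,\|y\|_h,\qquad\hbox{where}\quad \|x\|_h^2=\frac{2q(x,h)^2}{q(h)}-q(x).
\end{equation}

Our first lemma bounds volumes without dividing by the top power of $A$.

\begin{lem}\label{lem:vol}
Let $Y$ be a normal $\Q$-factorial projective variety of dimension $d\ge 2$, let $A$ be ample, and put $q(x,y)=A^{d-2}xy$. Suppose that $q(H)\ge 0$ and $q(A,H)>0$, and that $q(H,G)\ge 0$ for all effective $G$. Then every big $\Q$-divisor $B$ satisfies
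$$\vol(B)\le q(A,B)\left(\frac{2q(H,B)}{q(A,H)}\right)^{d-1}.$$
\end{lem}

\begin{proof}
On a resolution of $Y$, write the pullback of $B$ as a nef and big $\Q$-divisor $N$ plus an effective one. By Fujita approximation it is enough to bound $N^d$. The numbers $s_j=N^jA^{d-j}$ form a log-concave sequence, so $s_d\le s_1(s_2/s_1)^{d-1}$; see \cite[Sections 1.6 and 11.4]{Laz} for both facts. Taking $h=N$ in \eqref{eq:cs} gives $s_2\,q(A,H)\le 2s_1\,q(H,N)$. Finally $s_1\le q(A,B)$ and $q(H,N)\le q(H,B)$.
\end{proof}

A threefold section may have many more effective divisors than $X$. We show next that the new ones are nearly mobile. The vector fields in the proof are those of Voisin \cite{Voi} and Siu \cite{Siu}.

\begin{lem}\label{lem:lift}
Given $X$, $A$ and a rational $\delta>0$, we can choose $L$ so that the following holds on a threefold section $T$. For every prime divisor $G$ on $T$, either $G$ is the restriction of a prime divisor of $X$, or $G+\delta\,(A^2G)A$ is mobile.
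\end{lem}

\begin{proof}
We may assume that $n\ge 4$. Embed $X$ in projective space by $L_0=\ell_0A$, with coordinates $x_i$, and take $L=kL_0$ with $k$ large. Let $U$ be the space of $(n-3)$-tuples of forms of degree $k$, and let $\calT\subset X\times U$ be the universal complete intersection. It is a vector bundle over $X$.

The forms of degree $k$ in variables $z_i$ which vanish at a point $x$ are spanned by the products $w(z)(x_iz_j-x_jz_i)$, where $w$ is a monomial of degree $k-1$. These products are linear in $x$. Placing one of them in any one entry of the tuple therefore defines a vector field on $\calT$ with values in $L_0$. These vector fields span the tangent spaces to the fibres of $\calT\to X$.

We claim that either $G$ is the restriction of a prime divisor, or $G+L_0$ is mobile. This is clear if $h^0(T,G)\ge 2$, so suppose that $h^0(T,G)=1$. Write $G\sim D|_T$ with $D$ a Weil divisor on $X$ defined over $k_0$. Up to a scalar, the section defining $G$ is then defined over $k_0(U)$. It spreads out to a section $s$ of the pullback of $\O_X(D)$ to the part of $\calT$ over an open subset of $U$, and $G$ spreads out to a prime divisor $\calG$. We may work over the smooth locus of $X$, whose complement has codimension at least two in $T$.

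Since the line bundle comes from $X$, we can differentiate $s$ along any of our vector fields. The result restricts to a section of $G+L_0$ on $T$. If one of these sections is non-zero on $G$, then $|G+L_0|$ has no fixed component. Otherwise $\calG$ is generically tangent to the fibres of $\calT\to X$. It then fails to dominate $X$, and so it is the preimage of a prime divisor. This proves the claim.

If $G+L_0$ is mobile and $(A^2G)\ge \ell_0/\delta$, the second alternative of the lemma holds. The remaining classes satisfy $0<(A^2G)<\ell_0/\delta$ and $q(G+L_0)\ge 0$. By the Hodge index theorem they lie in a finite subset of $\Cl(X)$ which is independent of $k$.

For $D$ in this subset, $\O_X(D)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence $H^i(X,\O_X(D-jkL_0))=0$ for $i<n$, $j\ge 1$ and $k\gg0$. The Koszul complex now shows that every section of $D|_T$ extends to $X$. So $G$ is the restriction of an effective divisor on $X$. This divisor is prime, since each of its components meets $T$.
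\end{proof}

We use Bogomolov's instability theorem in the following form \cite[Theorem 3.4]{Lan}; see also \cite{Miy}. Let $W$ be smooth and projective of dimension $d$, and let $\Omega$ be a product of $d-2$ nef and big $\Q$-divisors. Suppose that a torsion-free sheaf $\calF$ of rank $r$ has $(2rc_2-(r-1)c_1^2)\cdot\Omega<0$. Then it has a saturated subsheaf $\calF'$, of rank $r'$ say, for which $c_1(\calF')/r'-c_1(\calF)/r$ lies in the positive cone of the form $x^2\cdot\Omega$.

Consider an extension
\begin{equation}\label{eq:ext}
0\to\O(-Q)\to V\to\O\to 0
\end{equation}
on a normal variety, with $Q$ Cartier. A \emph{rational splitting} is a rational section of $V$ which maps to $1$.

\begin{lem}\label{lem:split}
Suppose that \eqref{eq:ext} is an extension on a smooth projective threefold $W$, and that $H$ is nef and big on $W$.

{\rm (i)} The polar divisor $G$ of any rational splitting satisfies $H\cdot G\cdot(G-Q)\ge 0$.

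{\rm (ii)} If $Q$ is in the positive cone of the form $H\cdot x^2$, then there is a rational splitting for which $Q-2G$ is also in this cone.
\end{lem}

\begin{proof}
A rational splitting gives a section of $V(G)$ with no divisorial zeros. So $c_2(V(G))=G\cdot(G-Q)$ is effective, which proves (i).

In (ii), Bogomolov's theorem gives a saturated line subsheaf $\O(B)\subset V$ with $2B+Q$ in the positive cone. It cannot be $\O(-Q)$. It therefore maps isomorphically onto an ideal $\O(-G)\subset\O$, and the inverse map is the required splitting.
\end{proof}

The next lemma follows Mumford's proof of Ramanujam's vanishing theorem, described in \cite{Reid}. It plays the role which Proposition 4.1 of \cite{WilBd} has for threefolds.

\begin{lem}\label{lem:big}
Let $\eta$ be a rational class with $q(\eta)>0$, such that $q(\eta,G)\ge0$ for every effective $G$ on $T$. Then $\vol_T(\eta)\ge(\eta^3)$.
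\end{lem}

\begin{proof}
Let $Q=m\eta$ be a Cartier multiple, and consider an extension \eqref{eq:ext} on $T$. Apply Lemma \ref{lem:split} on a resolution, with $H=A$. We obtain a rational splitting whose polar divisor $G$ satisfies
$$0\le q(G,Q)\le q(G),\qquad 2q(G,Q)<q(Q).$$
The Hodge inequality $q(Q)q(G)\le q(G,Q)^2$ then forces $q(G,Q)=q(G)=0$. So $G$ is in the kernel of $q$. In particular $(A^2G)=0$, and $G$ is exceptional.

The splitting is thus regular in codimension one on $T$, and hence everywhere. So $H^1(T,-m\eta)=0$. Serre duality gives $H^2(T,\omega_T(m\eta))=0$, whence $h^0(\omega_T(m\eta))\ge\chi(\omega_T(m\eta))$. Now let $m\to\infty$.
\end{proof}

\section{Effective classes from a threefold section}

This section contains the main step. It is essential that the constant below does not depend on a lower bound for $A^n$. A model for such a statement is Hartshorne's theorem \cite{Har}, which finds a section of a bounded twist of a stable rank two bundle on $\P^3$ from its Chern classes on a plane.

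\begin{thm}\label{thm:key}
Let $X$ be admissible, with $A$, $L$ and $T$ as in Section 1. Let $M$ and $D$ be rational classes with $M$ mobile on $T$, and put $H=M+A$. Suppose that all triple products of $A$, $M$ and $D$ have absolute value at most $K$, and that
$$(A^2M)\ge 1/K,\qquad (A^2D)\ge 1/K.$$
Then there is an effective rational class $G$ on $X$ such that $D+G$ is effective on $X$ and $(AHG)\le C(n,K)$.
\end{thm}

In this section \emph{bounded} means bounded in terms of $n$ and $K$. Let $\nu:W\to T$ be a resolution on which the moving part of a suitable multiple of $M$ is free. Thus $W$ carries a nef $\Q$-divisor $\tilde M$ with $\nu_*\tilde M=M$. Put
$$\tilde H=\tilde M+A,\qquad \langle x,y\rangle=(\tilde Hxy).$$
This form is Lorentzian. It equals $(Hxy)$ on classes from $X$, and so $\langle A,A\rangle\ge 1/K$. We write $x'$ for the projection of $x$ orthogonal to $A$, and put $|x'|^2=-\langle x',x'\rangle$.

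The two lemmas below control divisors on $W$. They apply equally on any higher resolution, with $\tilde M$ pulled back.

\begin{lem}\label{lem:norm}
Let $G$ be an effective $\Q$-divisor on $W$ with $\langle A,G\rangle\le\kappa$ and $|G'|^2\le\kappa$. Then $(AH\,\nu_*G)$ is bounded in terms of $K$ and $\kappa$.
\end{lem}

\begin{proof}
We have $0\le(A\tilde MG)\le\kappa$. The Hodge index theorem for the nef class $\tilde M$ gives
$$(\tilde MG^2)\le (A\tilde MG)^2/(A^2M)\le K\kappa^2.$$
Hence $q(G)=\langle G,G\rangle-(\tilde MG^2)\ge-\kappa-K\kappa^2$. Moreover $0\le q(G,\tilde H)\le\kappa$, and $q(\tilde H)\ge(A^2H)\ge 1/K$. So $\|G\|_{\tilde H}$ is bounded, where the seminorm is the one attached to $q$ in \eqref{eq:cs}.

The pullback of $H$ has bounded seminorm too, because $q(H,\tilde H)=q(H)=(AH^2)$. Now apply \eqref{eq:cs} to $q(H,G)$.
\end{proof}

\begin{lem}\label{lem:reider}
Suppose that $G=xA+G'$ and $Q=yA+Q'$ satisfy $\langle G,G-Q\rangle\ge0$. Then
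$$|G'|^2+x(y-x)\langle A,A\rangle\le |G'|\,|Q'|.$$
\end{lem}

\begin{proof}
Expand, and use Cauchy--Schwarz on $A^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $a$ be a large integer, to be chosen in terms of $n$ and $K$ only. Put
$$P=aA-D,\qquad b=na.$$
For $m$ large and divisible, put $p=mb/\ell$ and $\calL=\O_X(pL-mP)$. Thus $\calL$ has class $m(D+(b-a)A)$. Let $S$ be the surface cut out by $n-2$ generic members of $|L|$. Let $I$ be its ideal, and let $S_p$ be the subscheme defined by $I^p$.

\smallskip
\noindent\emph{Step 1. The bundle $\calL$ has a section on $S_p$.}
For $0\le j<p$, the sheaf $\calL\otimes I^j/I^{j+1}$ is a sum of $\binom{j+n-3}{n-3}$ copies of $\O_S(m(tA-P))$, where $t=b-j\ell/m$. Apply Riemann--Roch on $S$ and sum over $j$. This gives
$$\chi(S_p,\calL)=\frac{m^n}{n!}\Big(b^n(A^3)-nb^{n-1}(A^2P)+\tbinom n2b^{n-2}(AP^2)\Big)+o(m^n).$$

We also need to estimate $h^2$. Suppose that a twist of $\omega_S$ by a line bundle has $L$-degree $e$. By restricting repeatedly to a hyperplane section, we see that it has at most $e_+^2/2L^n+O(e_++1)$ independent sections, where $e_+=\max(e,0)$. Since $(A^2D)>0$, Serre duality gives
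$$h^2\big(S,m(tA-P)\big)\le\tfrac12m^2\ell^{n-2}(a-t)_+^2(A^3)+O(m),$$
uniformly for $0\le t\le b$. Summing over $j$, we find
$$h^2(S_p,\calL)\le\frac{m^n}{n!}\tbinom n3b^{n-3}a^3(A^3)+o(m^n).$$
Now substitute $P=aA-D$ and $b=na$. Up to $o(m^n)$, we see that $h^0(S_p,\calL)$ is at least
$$\frac{m^nb^{n-2}}{n!}\Big(na\,(A^2D)+\tbinom n2(AD^2)+\big(\tbinom n2-\tfrac1n\tbinom n3\big)a^2(A^3)\Big).$$
The last term is positive, and the first exceeds the absolute value of the second when $a$ is large. We can therefore fix $m$ and a non-zero $\sigma\in H^0(S_p,\calL)$. Let $k_1\supset k_0$ be a countable algebraically closed field over which $S$ and $\sigma$ are defined.

Let $j<p$ be the order of $\sigma$ along $S$. Its leading term shows that $(p-j)L-mP$ is effective on $S$. The class $H$ is nef on $S$, since $S$ is a generic hyperplane section of a threefold section. Hence
\begin{equation}\label{eq:order}
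(p-j)(AHL)\ge m\,(AHP).
\end{equation}

Let $\mu:X'\to X$ be the blow-up of $S$, with exceptional divisor $\calE\cong S\times\P^{n-3}$. The variety $X'$ is normal and $\Q$-factorial. The class $\Phi=L-\calE$ is the pullback of the hyperplane class under a morphism $\pi:X'\to\P^{n-3}$, whose generic fibres are threefold sections. (If $n=3$, then $X'=X$, $\calE=S$ and $\Phi=0$.)

Pull $\sigma$ back to $p\calE$, and define
$$V=\{(g,s)\in\O_{X'}\oplus\mu^*\calL\ :\ s|_{p\calE}=g\sigma\}.$$
Projection to the first factor makes $V$ an extension of the form \eqref{eq:ext}, with
$$Q=mP-p\Phi=m(P-b\phi),\qquad \phi=\Phi/\ell.$$

\smallskip
\noindent\emph{Step 2. There is a rational splitting with bounded poles on the fibres.}
Let $T$ be a fibre of $\pi$ over a point $u$ generic over $k_1$, and take $\nu:W\to T$ as above. On $W$ we have $Q=mP$. Write $P=yA+P'$, so that $y=a-(AHD)/(A^2H)$. The number
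$$|P'|^2=|D'|^2=(AHD)^2/(A^2H)-(HD^2)$$
is bounded, and it does not depend on $a$. For large $a$, therefore, $y\ge 2$ and $P$ is in the positive cone of $\langle\ ,\ \rangle$.

Lemma \ref{lem:split} gives a rational splitting on $W$, with polar divisor $mG_1$ say. If $G_1=xA+G_1'$, then $0\le x\le y/2$. Lemma \ref{lem:reider} yields
$$|G_1'|\le|P'|,\qquad \langle A,G_1\rangle=x\langle A,A\rangle\le|P'|^2.$$
By Lemma \ref{lem:norm} we have $(AH\,\nu_*G_1)\le C_1$, where $C_1$ depends on $K$ but not on $a$. Our last requirement on $a$ is that
\begin{equation}\label{eq:a}
(AHP)\ge 2C_1+1.
\end{equation}

No other rational splitting on $T$ has a polar divisor of $AH$-degree at most $mC_1$. For the difference of two such splittings would be a non-zero rational section of $\O_T(-mP)$ with poles of degree at most $2mC_1$. This contradicts \eqref{eq:a}, as effective divisors have non-negative $AH$-degree.

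Our splitting is therefore fixed by every automorphism of $\C$ over $k_1(u)$, and so it is defined over that field. It thus extends to a rational splitting $\tau$ on $X'$, defined over $k_1$. Let $m\Gamma$ be the polar divisor of $\tau$. Write the class of $\Gamma$ as $N+\lambda\phi$, where $N$ is a class on $X$. We have shown that
\begin{equation}\label{eq:N}
(AHN)\le C_1.
\end{equation}

\smallskip
\noindent\emph{Step 3. The number $(AH\,\mu_*\Gamma)$ is bounded.}
For $n=3$ this is \eqref{eq:N}, so let $n\ge4$. Choose a basis $g_1,\ldots,g_{n-2}$ of the space of sections defining $S$, and a further section $h$ of $L$, generically over $k_1$. The whole tuple is then generic over $k_0$. So
$$T_0=\{g_1=\cdots=g_{n-4}=h=0\}$$
is a threefold section, and $g_{n-3},g_{n-2}$ span a pencil on $T_0$ which is generic over its field of definition.

Take a resolution of $T_0$ of the kind used above, defined over the algebraic closure of that field. Then blow up the smooth base curve of the pencil. Call the result $\nu:W\to T_0$. It maps to $X'$, and its image is the intersection of $n-4$ members of $|\Phi|$ with one member of $|L|$, all generic over $k_1$.

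On $W$ the class $\Phi$ is that of a fibre of a morphism to $\P^1$. Hence $\phi$ is nef and $\phi^2=0$. Since $\tilde H$ is pulled back from before the last blow-up, we also have
$$\langle\phi,x\rangle=(AHx)\qquad\hbox{for every class $x$ on $X$.}$$

Let $mG_2$ be the polar divisor of $\tau$ on $W$. It is at most the pullback of $m\Gamma$, as one sees by taking a symmetric power of $\tau$ whose polar divisor is Cartier. By genericity, $\nu_*G_2$ is the restriction of $\mu_*\Gamma$ to $T_0$. Put
$$R=P-b\phi-2G_2.$$
From \eqref{eq:a}, \eqref{eq:N} and Lemma \ref{lem:split}(i) we get
$$\langle R,\phi\rangle\ge(AHP)-2(AHN)\ge 1,$$
$$\langle R,R\rangle\ge\langle P-b\phi,P-b\phi\rangle=\langle P,P\rangle-2b\,(AHP).$$
So the class $R+b\,(AHP)\,\phi$ has positive square and positive product with the nef class $\phi$. It therefore lies in the positive cone, and its product with $A$ is positive. This gives an upper bound for $\langle A,G_2\rangle$, which is also non-negative.

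The class $P-b\phi$ has bounded square and bounded product with $A$. Applying Lemma \ref{lem:reider} to $G_2$ and this class, we see that $|G_2'|$ is bounded. Lemma \ref{lem:norm} now bounds $(AH\,\nu_*G_2)=(AH\,\mu_*\Gamma)$.

\smallskip
\noindent\emph{Step 4. Conclusion.}
Write $\tau=(1,s)$, where $s$ is a rational section of $\calL$. If $s$ were zero, the polar divisor of $\tau$ would be $(p-j)\calE$. On a fibre of $\pi$ this has class $(p-j)L$. Then \eqref{eq:order} and \eqref{eq:N} would give $(AHP)\le C_1$, contrary to \eqref{eq:a}.

So $s\ne0$. Its polar divisor on $X$ is $m\mu_*\Gamma$, and hence $D+(b-a)A+\mu_*\Gamma$ is effective. We take $G=(b-a)A+\mu_*\Gamma$.
\end{proof}

\section{Mobile classes near the null cone}

Fix a form $F$ and a norm $|\cdot|$ on $\R^\rho$. In this section $X_i$ is a sequence of admissible varieties with form $F$, and $A_i$ is a rational ample class on $X_i$. We assume that $A_i\to\xi$, where $\xi^{n-1}\ne0$. Triple products on $X_i$ are taken with respect to $A_i$. The corresponding forms $q_i$ converge to $q_\xi(x,y)=\xi^{n-2}xy$.

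\begin{defn}
The sequence is \emph{good} if, after passing to a subsequence, there are threefold sections $T_i$ and rational classes $M_i$ with the following properties. Each $M_i$ is mobile on $T_i$, the norms $|M_i|$ are bounded, and the numbers $(A_i^2M_i)$ are bounded away from zero.
\end{defn}

If $\xi^n>0$ the sequence is good, since we can take $M_i=A_i$.

\begin{prop}\label{prop:movable}
If the $X_i$ have no non-movable divisors, then the sequence is good.
\end{prop}

\begin{proof}
Take a vector on which $\xi^{n-1}$ is positive, add a large multiple of $\xi$, and perturb. This gives a rational class $\eta$ with $\xi^{n-j}\eta^j>0$ for $j=1,2,3$. The same inequalities hold with $A_i$ in place of $\xi$ when $i$ is large. Fix such an $i$ and drop it from the notation.

Choose $\gamma>0$ so that $\eta-\gamma A$ is in the positive cone of $q$. Choose a rational $\delta>0$ with $\delta\,(A^2\eta)<\min(\gamma,1)$, and take $T$ as in Lemma \ref{lem:lift}. By that lemma and the hypothesis, the class $G+\delta\,(A^2G)A$ is movable for every effective $\Q$-divisor $G$ on $T$. Its product with $\eta-\gamma A$ is therefore non-negative, and so
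$$q(\eta,G)\ge\big(\gamma-\delta\,(A^2\eta)\big)(A^2G)\ge 0.$$
By Lemma \ref{lem:big}, $\eta$ is big on $T$. In particular it is effective, so $\eta+\delta\,(A^2\eta)A$ is movable. A rational class which is the sum of a movable class and an ample class is mobile. We may thus take $M_i=\eta+A_i$.
\end{proof}

To allow non-movable divisors we need to bound their self-intersections. The next lemma is an analogue of Miyaoka's bounds for negative curves on surfaces.

\begin{lem}\label{lem:c2}
Let $X$ be a \CY manifold, $A$ an ample $\Q$-divisor, and $E$ a prime divisor with $q(E)<0$. Then $-q(E)\le 2\,c_2(X)\cdot A^{n-2}$.
\end{lem}

\begin{proof}
Let $\calF$ be the kernel of the natural map $T_X\to\O_E(E)$. The cokernel is supported in codimension at least two; let $Z$ be its cycle in codimension two. Then $c_1(\calF)=-E$ and ${\rm ch}_2(\calF)=-c_2(X)-E^2/2+Z$. Thus
$$2nc_2(\calF)-(n-1)c_1(\calF)^2=(n+1)E^2+2nc_2(X)-2nZ.$$
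If the lemma fails, this class is negative on $A^{n-2}$. Bogomolov's theorem then gives a subsheaf $\calF'$, of rank $r$ say, with $\zeta=c_1(\calF')/r+E/n$ in the positive cone of $q$.

Put $B=A+tE$, where $t>0$ is chosen so that $q(B,E)=0$. Then $q(B,G)\ge0$ for all effective $G$ on $X$. Also $q(B)=q(B,A)>0$, so $B$ is in the positive cone and $q(B,\zeta)>0$.

On the other hand, $X$ is not uniruled and $\calF'\subset T_X$. So $-c_1(\calF')$ is pseudo-effective by \cite{CP}, and $q(B,\zeta)\le0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:parabolic}
Suppose that $\rho\ge3$, that the $X_i$ are \CY manifolds with the same form $c_2\cdot D^{n-2}$, and that $\xi$ is not parabolic. Then the sequence is good.
\end{prop}

\begin{proof}
We may assume that $\xi^n=0$. Then $q_\xi$ has signature $(1,\rho-1)$ and $\xi$ is isotropic. On the tangent hyperplane $\{v:\xi^{n-1}v=0\}$, the form $q_\xi$ is negative semi-definite with kernel $\R\xi$.

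We first check that
\begin{equation}\label{eq:sign}
\xi\cdot A_i^{n-1}>0\qquad\hbox{for large }i.
\end{equation}
Rescale $A_i$ and write it as $\xi+ye+z$. Here $e$ is a fixed vector with $\xi^{n-1}e=1$, and $z$ lies in a fixed complement to $\xi$ in the tangent hyperplane. Put $w=-q_\xi(z)\ge0$. Up to terms which are $o(|y|+w)$, we have
$$A_i^n=ny-\tbinom n2w,\qquad \xi\cdot A_i^{n-1}=(n-1)y-\tbinom{n-1}2w.$$
As $A_i^n>0$, we get $y>0$ and $(n-1)w\le(2+o(1))y$. So $\xi\cdot A_i^{n-1}\ge(1-o(1))y$, which proves \eqref{eq:sign}.

Choose $T_i$ by Lemma \ref{lem:lift}, with $\delta_i\to0$. Let $\calS_i$ be the closure of the set of unit vectors $G/|G|$, where $G$ is a prime divisor on $T_i$. After passing to a subsequence, the $\calS_i$ converge in the Hausdorff metric to a compact set $\calS$. The linear form $\xi^{n-1}$ is non-negative on $\calS$.

Let $v=\lim G_i/|G_i|$ be a point of $\calS$ in the tangent hyperplane. There are two possibilities.

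Suppose first that $v\in\R\xi$. By the Hodge index theorem on $G_i$, the form $x\mapsto\xi^{n-3}vx^2$ has at most one positive eigenvalue. Since $-q_\xi$ has $\rho-1\ge2$ positive eigenvalues, $v$ is a positive multiple of $\xi$.

Suppose instead that $q_\xi(v)<0$. For large $i$ the class $G_i+\delta_i(A_i^2G_i)A_i$ has negative square, so it is not mobile. Hence $G_i$ is the restriction of a prime divisor of $X_i$. Now $-q_i(G_i)$ is comparable to $|G_i|^2$, so Lemma \ref{lem:c2} bounds the integral classes $G_i$. They therefore lie on the ray of $v$ for large $i$. In this case, then, $v$ is the class of an effective real divisor on $X_i$ for all large $i$.

We claim that $0$ is not in the convex hull of $\calS$. A positive linear relation between points of $\calS$ can involve only points of the tangent hyperplane. It would thus read $t\xi+N=0$, with $t\ge0$ and with $N$ effective on $X_i$ for all large $i$, where $t$ and $N$ are not both zero. Intersecting with $A_i^{n-1}$ contradicts \eqref{eq:sign}.

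Some linear form is therefore strictly positive on $\calS$. As $q_\xi$ is non-degenerate, we may take it to be $q_\xi(\eta_0,\cdot)$ with $\eta_0$ rational. So there is $\gamma>0$ such that, for large $i$,
$$q_i(\eta_0,G)\ge\gamma|G|\qquad\hbox{for all effective $G$ on }T_i.$$
Taking $G=A_i$ shows that $\xi^{n-1}\eta_0>0$. Put $\eta_i=\eta_0+tA_i$, for a fixed large integer $t$. Then $\eta_i$ satisfies the displayed inequality too, and for large $i$ we have $q_i(\eta_i)>0$ and $(\eta_i^3)\ge2$.

By Lemma \ref{lem:big}, $\vol_{T_i}(\eta_i)\ge2$. Taking the moving part of a large multiple, we obtain a mobile class $M_i$ on $T_i$ with $\vol_{T_i}(M_i)\ge1$ and with $\eta_i-M_i$ effective. Then
$$\gamma|M_i|\le q_i(\eta_i,M_i)\le q_i(\eta_i),$$
so the $M_i$ are bounded. Finally, Lemma \ref{lem:vol} on $T_i$, with $H=\eta_i$, gives
$$1\le(A_i^2M_i)\left(\frac{2q_i(\eta_i)}{(A_i^2\eta_i)}\right)^2.$$
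Hence $(A_i^2M_i)$ is bounded away from zero.
\end{proof}

\section{Boundedness}

\begin{prop}\label{prop:round}
Along a subsequence of a good sequence, the $X_i$ carry big Cartier divisors of bounded volume.
\end{prop}

\begin{proof}
Choose linearly independent $e_1,\ldots,e_\rho\in\Z^\rho$ with $\xi^{n-1}e_j>0$. For large $i$, Theorem \ref{thm:key} applies to $A_i$, $M_i$ and $D=e_j$, with $K$ independent of $i$. Drop the index $i$, and put $H=M+A$. We obtain effective classes $G_j$ such that $G_j+e_j$ is effective and $q(H,G_j)$ is bounded.

Choose rational numbers $0\le\theta_j<1$ so that
$$B=A+\sum_j(G_j+\theta_je_j)$$
lies in $\sum_j\Z e_j$. Each $G_j+\theta_je_j$ is a convex combination of effective classes. So $B$ is the class of a big Cartier divisor.

The numbers $q(A,B)\le q(H,B)$ are bounded, and $q(A,H)\ge(A^2M)$ is bounded away from zero. Since $H$ is mobile on $T$, it satisfies the hypotheses of Lemma \ref{lem:vol} on $X$. That lemma bounds $\vol(B)$.
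\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If the theorem fails, there is a sequence $X_i$ for which the least volume of a big Cartier divisor (or the infimum of these volumes) tends to infinity. Take an ample class of norm one in $\Sigma$ on each $X_i$, and approximate it by a rational ample class $A_i$. Along a subsequence, $A_i$ tends to a non-zero $\xi\in\Sigma$, and $\xi^{n-1}\ne0$ by hypothesis. Propositions \ref{prop:movable} and \ref{prop:round} give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
In both cases there is a constant $v$ such that each $X$ carries a big Cartier divisor $B$ of volume at most $v$. For Theorem \ref{thm:A} this is Theorem \ref{thm:C}. For Theorem \ref{thm:B} the argument is the same, with Proposition \ref{prop:parabolic} in place of Proposition \ref{prop:movable}.

Birkar has proved that projective klt $n$-folds with $K\equiv0$, which carry a nef and big integral divisor of bounded volume, form a bounded family \cite[Corollary 1.6]{Bir}. By \cite{BCHM} we can run the minimal model program for a small multiple of $B$. This gives a crepant birational contraction $X\dashrightarrow Y_0$, on which $B$ becomes a nef and big integral divisor of the same volume. So the varieties $Y_0$ are bounded, and they have very ample divisors of bounded degree.

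The divisors contracted by $X\dashrightarrow Y_0$ have discrepancy zero. By \cite[Corollary 1.4.3]{BCHM} there is a crepant morphism $Y\to Y_0$ extracting exactly these divisors. We pull back the very ample divisor and apply Birkar's theorem again, to see that the varieties $Y$ are bounded. By construction, $X$ and $Y$ are isomorphic in codimension one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
The oriented manifold determines the form $F$, and also the rational class $c_2=-p_1/2$. So (i) is Theorem \ref{thm:B} with $\Sigma=\R^\rho$.

For (ii), note that the varieties $Y$ above have Gorenstein canonical singularities and are crepant birational to $X$. The Hodge polynomial of $X$ is therefore the stringy $E$-function of $Y$ \cite{Bat}. This function is computed from the discrepancies of a log resolution and the Hodge numbers of its strata. After stratifying the base, a bounded family has simultaneous log resolutions on which these data are constant. Only finitely many Hodge polynomials can thus occur.
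\end{proof}

\begin{thebibliography}{EFGMS}

\bibitem[Bat]{Bat} V.~V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[Bir]{Bir} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CP]{CP} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

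\bibitem[Har]{Har} R.~Hartshorne, \emph{Stable reflexive sheaves II}, Invent. Math. \textbf{66} (1982), 165--190.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Finiteness results for compact hyperk\"ahler manifolds}, J. Reine Angew. Math. \textbf{558} (2003), 15--22.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan]{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Li1]{Li1} M.-L. Li, \emph{Boundedness of Calabi--Yau threefolds I: Reducible cup cubic cases}, arXiv:2612.42527.

\bibitem[Li2]{Li2} M.-L. Li, \emph{Boundedness of Calabi--Yau threefolds II: Geometrically irreducible cup cubics}, arXiv:2612.44207.

\bibitem[Miy]{Miy} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

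\bibitem[RS]{RS} G.~V. Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem[Rei]{Reid} M.~Reid, \emph{Bogomolov's theorem $c_1^2\le 4c_2$}, in: Proc. Internat. Symp. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 623--642.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Hyperbolicity in complex geometry}, in: The legacy of Niels Henrik Abel, Springer, 2004, 543--566.

\bibitem[Voi]{Voi} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Wil1]{WilBd} P.~M.~H. Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{30} (2021); arXiv:1706.01268.

\bibitem[Wil2]{WilTop} P.~M.~H. Wilson, \emph{The topology of Calabi--Yau threefolds with Picard number three}, arXiv:2202.05202.

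\bibitem[Xu]{Xu} K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi--Yau varieties}, arXiv:2611.30618.

\end{thebibliography}

\end{document}
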